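\documentclass[a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,cite}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}

\theoremstyle{definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{rem}[lem]{Remark}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\EL}{EL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}

\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Periods of Yang--Baxter cellular automata]{Periods of the cellular automata associated to set-theoretic solutions of the Yang--Baxter equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 16T25, 37B15; Secondary: 22D55, 60B15, 82B23}
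\keywords{Yang--Baxter equation, set-theoretic solution, cellular automaton, period, bijective $1$-cocycle, property (T)}

\begin{document}
\begin{abstract}
A finite bijective set-theoretic solution $(X,r)$ of the Yang--Baxter equation defines a reversible cellular automaton on a ring of $L$ cells. For involutive solutions these automata have many local conservation laws. Gombor and Pozsgay asked how the periods grow with $L$ when the solution is degenerate, and they expected subexponential growth. In this paper we show that the growth can be exponential. We give a reflection symmetric involutive solution with $8$ elements and with periods at least $2^{L/2-1}-1$, and one with $14$ elements for which even a typical configuration has exponential period. With $N$ elements one can reach $\lfloor N/12\rfloor^{L-3}$, while the number of all configurations is $N^L$.

Degeneracy is essential here. For a left non-degenerate solution, involutive or not, we prove that the periods are bounded by a linear function of $L$, and that the periods of the transfer maps are bounded by a constant. Refining this argument, we prove the conjecture of Araoka and Tokihiro that the periods of their Yang--Baxter automata over a finite field of characteristic two divide the order of the field.
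\end{abstract}
\maketitle

\section*{Introduction}

Let $X$ be a finite set and let $r$ be a permutation of $X\times X$. We write $r_i$ for the map that applies $r$ to the letters in positions $i$ and $i+1$ of a word in the alphabet $X$. The pair $(X,r)$ is a set-theoretic solution of the Yang--Baxter equation, or briefly a solution, if
\[r_1\circ r_2\circ r_1=r_2\circ r_1\circ r_2\]
on $X^3$. Put $r(x,y)=(\lambda_x(y),\rho_y(x))$ and $\tau(x,y)=(y,x)$. The solution is called involutive if $r^2=\id$, reflection symmetric if $\tau r\tau=r$, and left non-degenerate if all maps $\lambda_x$ are bijective. It is non-degenerate if the maps $\rho_y$ are bijective as well, and degenerate otherwise. The subject goes back to a question of Drinfeld \cite{Dr}. The algebraic theory of non-degenerate solutions was founded by Gateva-Ivanova and Van den Bergh \cite{GVdB}, Etingof, Schedler, and Soloviev \cite{ESS}, Lu, Yan, and Zhu \cite{LYZ}, and Soloviev \cite{So}. On the dynamical side, Veselov \cite{Ve} studied the transfer maps of a solution, in which one letter is carried through all the others.

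Gombor and Pozsgay \cite{GP} considered the brickwork cellular automaton
\[V_r=(r_2r_4\dotsm r_L)\circ(r_1r_3\dotsm r_{L-1})\colon X^L\to X^L\]
of a reflection symmetric involutive solution, where $L$ is even and positions are read modulo $L$. They constructed a large family of local conserved quantities, which makes these automata superintegrable, and they proposed to measure the complexity of such an automaton by the growth of its orbit lengths, or periods. They stated a linear bound for non-degenerate solutions and asked what happens for degenerate ones. Because of the conservation laws they expected subexponential growth, and in the examples they examined, with $|X|\le 4$, the growth is polynomial. Polynomial return times were also found for the Yang--Baxter rules in the survey of reversible three-state automata by Sharipov, Koterle, Grozdanov, and Prosen \cite{SKGP}. More recently, Araoka and Tokihiro \cite{AT} studied the transfer maps of a family of non-degenerate solutions on a finite field $\mb{F}_q$ of characteristic two. They conjectured that all periods divide $q$, whatever the number of cells \cite[Conjecture 9]{AT}. They proved this for $q\le 8$ and gave numerical evidence for $q=16$.

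In this paper we answer the question of Gombor and Pozsgay, and we prove the conjecture of Araoka and Tokihiro. In Section~\ref{sec:1} we describe both kinds of dynamics as translations of a tiling of the plane. Section~\ref{sec:2} deals with left non-degenerate solutions. The bijective $1$-cocycle of such a solution turns a tiling into one whose letters are constant along rows. This gives a bound for the periods of the transfer maps that is independent of the number of cells, and a linear bound for the periods of $V_r$ (Theorem~\ref{thm:nondeg}). Reduction of the cocycle modulo $2$ then yields the conjecture (Theorem~\ref{thm:AT}).

The remaining sections concern degenerate solutions, all of them involutive and reflection symmetric, as required in \cite{GP}. In Section~\ref{sec:3} we give a solution with $8$ elements for which $V_r$ has an orbit of length at least $2^{L/2-1}-1$ for every even $L\ge 6$ (Theorem~\ref{thm:eight}). The configurations used there are very special, so one might still hope for subexponential periods in the typical case. In Section~\ref{sec:4} we show that this fails too, for a solution with $14$ elements (Theorem~\ref{thm:typical}). The proof relies on Kazhdan's property (T). In Section~\ref{sec:5} we show that every reversible brickwork automaton is a subsystem of the automaton of some solution, and that the base of the exponential growth can be a fixed proportion of $|X|$ (Theorem~\ref{thm:rate}).

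\section{Preliminaries}\label{sec:1}

All alphabets are finite and non-empty, and all solutions are bijective. A gate on $X$ is an arbitrary permutation $h$ of $X\times X$. It defines a permutation $V_h$ of $X^{\mb{Z}}$, which is composed of two half-steps: first one applies all $h_i$ with $i$ odd, and then all $h_i$ with $i$ even. For even $L$ we identify $X^L$ with the set of $L$-periodic sequences. We denote by $\per(x)$ the length of the $V_h$-orbit of $x\in X^L$, and we put
\[\ell_h(L)=\max\{\per(x):x\in X^L\}.\]

Let $\theta\colon Y\times Z\to Z\times Y$ be a bijection. A $\theta$-tiling assigns a letter of $Y$ to each horizontal edge of the grid $\mb{Z}^2$, and a letter of $Z$ to each vertical edge, so that every unit square satisfies
\[\theta(\text{bottom},\text{right})=(\text{left},\text{top}).\]
Edges are directed to the right and upwards. A staircase is a path $P=(p_i)_{i\in\mb{Z}}$ with steps $p_i-p_{i-1}\in\{(1,0),(0,1)\}$, in which both steps occur for infinitely many positive and infinitely many negative $i$. Its word in a tiling is the sequence whose $i$-th letter lies on the edge from $p_{i-1}$ to $p_i$. A zigzag is a staircase whose $i$-th step is horizontal exactly when $i$ is odd. The next two lemmas express the usual space-time picture of a brickwork automaton.

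\begin{lem}\label{lem:extend}
Assume that the horizontal edges of a staircase $P$ are labeled by letters of $Y$ and its vertical edges by letters of $Z$. Then this labeling extends to a unique $\theta$-tiling. In particular, if $P$ and a translate $P+w$ have the same word in a tiling, then the tiling is invariant under translation by $w$.
\begin{proof}
The rectangles with opposite corners $p_{-k}$ and $p_k$ exhaust the plane. In such a rectangle the squares above $P$ can be added one at a time so that, when a square is added, its bottom and right edges are already labeled and its other two edges are not. The map $\theta$ then prescribes these two labels. The squares below $P$ are treated in the same way with $\theta^{-1}$. The last statement follows from uniqueness.
\end{proof}
\end{lem}

A gate $h$ on $X$ is such a bijection $\theta$ with $Y=Z=X$. For $a,b\ge 1$ we define a permutation $R_{a,b}$ of $X^a\times X^b$ as follows. Write $u\in X^a$ on the bottom side and $v\in X^b$ on the right side of an $a\times b$ rectangle, and fill in the rectangle by means of $h$. Then $R_{a,b}(u,v)=(u',v')$, where $u'$ is the word on the top side and $v'$ is the word on the left side. We call $R_{1,b}$ the transfer map on $b$ cells.

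\begin{lem}\label{lem:translate}
Assume that $h$ is a gate on $X$.
\begin{enumerate}
\item If a zigzag $P$ has the word $x$ in an $h$-tiling, then $P+(-1,1)$ has the word $V_h(x)$.
\item For $(u,v)\in X^a\times X^b$ there is a unique $h$-tiling $T$ that is invariant under $(a,b)$, carries $u$ from $(0,0)$ to $(a,0)$, and carries $v$ from $(a,0)$ to $(a,b)$. Moreover, $R_{a,b}^k(u,v)=(u,v)$ if and only if $T$ is invariant under $(ka,0)$.
\end{enumerate}
\begin{proof}
The first half-step corresponds to moving the vertices $p_i$ with odd $i$ by $(-1,1)$, each across one square, and the second half-step does the same for even $i$. This gives (1). For (2), apply Lemma~\ref{lem:extend} to the periodic staircase with the word $\dotsm uvuv\dotsm$. By invariance under $(a,b)$, the segment from $(-a,0)$ to $(0,0)$ carries $u'$. Hence the translate of the staircase by $(-a,0)$ has the word $\dotsm u'v'u'v'\dotsm$, and the claim follows by iteration and Lemma~\ref{lem:extend}.
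\end{proof}
\end{lem}

We also need the following known facts. They originate in \cite{ESS,GVdB,LYZ,So}, and we use the formulation of Jespers, Kubat, and Van Antwerpen \cite[Section 1, Proposition 1.4, Lemma 2.1 and Proposition 2.2]{JKV}. The map $\phi$ below encodes the bijective $1$-cocycle from the structure monoid of $(X,r)$ to the free abelian monoid on $X$.

\begin{prop}\label{prop:known}
Assume that $(X,r)$ is a left non-degenerate solution, and let $\mc{G}\le\Sym(X)$ be the group generated by the maps $\lambda_x$.
\begin{enumerate}
\item If $r(x,y)=(x',y')$ then $\lambda_x\lambda_y=\lambda_{x'}\lambda_{y'}$.
\item The maps $\sigma_z(x)=\lambda_z(\rho_{\lambda_x^{-1}(z)}(x))$ are permutations of $X$, and $g\sigma_z=\sigma_{g(z)}g$ for all $g\in\mc{G}$ and $z\in X$.
\item Let $A$ be the free abelian monoid with basis $\{e_x:x\in X\}$, on which $\Sym(X)$ acts by permuting the basis. If $r$ is involutive, then all $\sigma_z$ are trivial, and there is a map $\phi\colon A\to\mc{G}$ such that $\phi(0)=\id$, $\phi(e_x)=\lambda_x$ and
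\begin{equation}\label{eq:cocycle}
\phi(a)\phi(b)=\phi(a+\phi(a)(b))\quad\text{for all }a,b\in A.
\end{equation}
\end{enumerate}
\end{prop}

\section{Periods for left non-degenerate solutions}\label{sec:2}

Let $(X,r)$ be a left non-degenerate solution and let $T$ be an $r$-tiling. By Proposition~\ref{prop:known}(1), there are unique elements $g_p\in\mc{G}$, for $p\in\mb{Z}^2$, such that $g_{(0,0)}=\id$ and $g_{p'}=g_p\lambda_x$ whenever the edge from $p$ to $p'$ carries the letter $x$. We call $g_p(x)$ the color of this edge. Thus a directed path that starts in $p$ and carries the word $w=(x_1,\dotsc,x_m)$ has the colors $g_p(J(w))$, where
\[J(w)=(x_1,\lambda_{x_1}(x_2),\dotsc,\lambda_{x_1}\dotsm\lambda_{x_{m-1}}(x_m))\]
and permutations of $X$ act on words letter by letter. The bijection $J$ is the guitar map (see \cite{ESS,LV,So}).

\begin{lem}\label{lem:colors}
Assume that the bottom and right edges of a unit square have colors $\alpha$ and $\beta$. Then its left edge has color $\beta$ and its top edge has color $\sigma_\beta(\alpha)$.
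\begin{proof}
Let $g=g_p$, where $p$ is the lower left corner, and let $x$ and $y$ be the bottom and right letters. Put $z=\lambda_x(y)$. Then $\alpha=g(x)$ and $\beta=g(z)$, which is also the color of the left edge. By Proposition~\ref{prop:known}(2), the top edge has color $g\lambda_z(\rho_y(x))=g\sigma_z(x)=\sigma_\beta(\alpha)$.
\end{proof}
\end{lem}

\begin{thm}\label{thm:nondeg}
Assume that $(X,r)$ is a left non-degenerate solution. Let $H\le\Sym(X)$ be the group generated by all $\lambda_x$ and $\sigma_x$. Then for all $a,b\ge 1$ every orbit of $R_{a,b}$ has at most $|H|^2$ elements. Moreover, $\ell_r(L)\le|H|^2L/2$ for every even $L$.
\begin{proof}
Let $R_{a,b}(u,v)=(u',v')$ and consider the tiling of Lemma~\ref{lem:translate}(2). By Lemma~\ref{lem:colors}, all vertical edges in the $j$-th row have the same color $\beta_j$, and
\[J(v')=g_{(a,0)}(J(v)),\qquad g_{(0,b)}(J(u'))=\sigma_{\beta_b}\dotsm\sigma_{\beta_1}(J(u)).\]
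So $J\times J$ maps the orbit of $(u,v)$ injectively into the product of the $H$-orbits of $J(u)$ and $J(v)$. This proves the first claim.

Now let $L=2n$ and write $x\in X^L$ on a zigzag. The resulting tiling is invariant under $(n,n)$. By the first claim and Lemma~\ref{lem:translate}(2), it is invariant under $(kn,0)$ for some $1\le k\le|H|^2$. Hence it is invariant under $k(n,n)-2(kn,0)=kn(-1,1)$, and Lemma~\ref{lem:translate}(1) gives $V_r^{kn}(x)=x$.
\end{proof}
\end{thm}

We turn to the automata of Araoka and Tokihiro. Let $F$ be a finite field of characteristic two, let $q=|F|$, and let $f$ be a permutation of $F$ such that
\begin{equation}\label{eq:f}
f(x)+f(x+f(y))=f(x+f(y+f(x)))\quad\text{for all }x,y\in F.
\end{equation}
A state of the automaton in \cite{AT} consists of cells $x_1,\dotsc,x_b\in F$ and a boundary value $y_0\in F$. One computes
\[x_i'=y_{i-1}+f(x_i+y_{i-1}),\qquad y_i=x_i+f(x_i+y_{i-1})\qquad(1\le i\le b).\]
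The new cells are $x_1',\dotsc,x_b'$ and the new boundary value is $y_b$. This is the transfer map $R_{1,b}$ of the gate
\[r_f(s,t)=(s+f(s+t),\,t+f(s+t)).\]
The gate $r_f$ is a solution. Indeed, for a triple $(s,t,u)$ put $x=s+t$ and $y=t+u$. The two sides of the Yang--Baxter equation have the same first coordinate by \eqref{eq:f}, and the same third coordinate by \eqref{eq:f} with $x$ and $y$ interchanged. They have the same second coordinate because the sum of the coordinates is preserved. Clearly $r_f$ is involutive and non-degenerate. Furthermore, each element $\kappa$ of the group $\mc{T}$ of translations of $F$ satisfies $\kappa\lambda_x\kappa^{-1}=\lambda_{\kappa(x)}$.

The finite group in the following proof is an instance of the finite quotients of structure groups introduced by Chouraqui and Godelle \cite{CG}.

\begin{lem}\label{lem:two}
Assume that $f$ is a permutation of $F$ satisfying \eqref{eq:f} and $f(0)=0$. Let $\mc{G}$, $A$ and $\phi$ be associated to $(F,r_f)$ as in Proposition~\ref{prop:known}. Then
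\begin{enumerate}
\item $\phi(2a)=\id$ for all $a\in A$,
\item $\mc{G}\mc{T}$ is a $2$-group,
\item $\phi(\sum_{x\in F}e_x)=\id$.
\end{enumerate}
\begin{proof}
Taking $y=0$ in \eqref{eq:f} gives $f(x+f(f(x)))=0$, so $f^2=\id$ (this is \cite[Proposition 3]{AT}). Since $\lambda_x(y)=x+f(x+y)$, we get $\lambda_x(x)=x$ and $\lambda_x^2=\id$. By \eqref{eq:cocycle}, it follows that $\phi(2e_x)=\id$, and then that $\phi(2e_x+a)=\phi(a)$ for all $a\in A$. Thus $\phi$ factors through the $\mb{F}_2$-vector space $\bar A$ with basis $\{e_x:x\in F\}$, which proves (1).

By \eqref{eq:cocycle}, the operation $a\circ b=a+\phi(a)(b)$ on $\bar A$ is associative. It has identity $0$ and it is left cancellative. So $(\bar A,\circ)$ is a group of order $2^q$, and $\phi$ is a homomorphism from this group onto $\mc{G}$. Hence $\mc{G}$ is a $2$-group. Since the $2$-group $\mc{T}$ normalizes $\mc{G}$, we obtain (2).

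The Sylow $2$-subgroups of $\Sym(F)$ have order $2^{q-1}$. Therefore the kernel $\mc{K}$ of $\phi\colon\bar A\to\mc{G}$ is non-zero. The operations $\circ$ and $+$ agree on $\mc{K}$, so $\mc{K}$ is a subspace. The formula $\phi(a+e_x)=\phi(a)\lambda_{\phi(a)^{-1}(x)}$ shows by induction that $\phi(\kappa(a))=\kappa\phi(a)\kappa^{-1}$ for $\kappa\in\mc{T}$. Hence the $2$-group $\mc{T}$ acts linearly on $\mc{K}$, and so it fixes a non-zero vector of $\mc{K}$. The only non-zero vector of $\bar A$ fixed by $\mc{T}$ is $\sum_{x\in F}e_x$, and (3) follows.
\end{proof}
\end{lem}

The next result is \cite[Conjecture 9]{AT}.

\begin{thm}\label{thm:AT}
Assume that $F$ is a field of characteristic two with $q$ elements and that $f$ is a permutation of $F$ satisfying \eqref{eq:f}. Then the transfer maps of $r_f$ satisfy $R_{1,b}^q=\id$ for all $b\ge 1$.
\begin{proof}
Let $T$ be an $r_f$-tiling that is invariant under $w=(1,b)$. By Lemma~\ref{lem:translate}(2), it is enough to show that $T$ is invariant under $(q,0)$.

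Put $c=f^{-1}(0)$ and $f_0(x)=f(x+c)$. Then $f_0$ satisfies \eqref{eq:f} and $f_0(0)=0$. Add $(i+j)c$ to the letter of each edge that starts in $(i,j)$. This adds $c$ to the sum of the bottom and right letters of every square, and one sees from the definition of $r_f$ that the result is an $r_{f_0}$-tiling $T_0$. It satisfies $T_0(e+w)=\kappa(T_0(e))$ for every edge $e$, where $\kappa\in\mc{T}$ is the translation by $(b+1)c$. From now on $\mc{G}$, $\phi$, $g_p$ and the colors refer to $r_{f_0}$ and $T_0$.

We have $g_{p+w}=g_w\kappa g_p\kappa^{-1}$ for all $p$, because both sides agree for $p=(0,0)$ and satisfy the same recursion along edges. Hence the color of $e+w$ is the image of the color of $e$ under $\mu=g_w\kappa\in\mc{G}\mc{T}$. As $r_{f_0}$ is involutive, Lemma~\ref{lem:colors} shows that opposite edges of a square have the same color. So all horizontal edges that start in a point $(i,j)$ with given $i$ have the same color $\alpha_i$, and $\alpha_i=\mu^i(\alpha_0)$. Moreover, \eqref{eq:cocycle} gives by induction
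\[g_{(q,0)}=\phi(e_{\alpha_0}+\dotsb+e_{\alpha_{q-1}}).\]
By Lemma~\ref{lem:two}(2), the length $m$ of the cycle of $\mu$ through $\alpha_0$ is a power of $2$. Since $m\le q$, it divides $q$, and thus $\alpha_q=\alpha_0$. If $m<q$, then the displayed sum lies in $2A$. If $m=q$, then it equals $\sum_{x\in F}e_x$. In both cases Lemma~\ref{lem:two} yields $g_{(q,0)}=\id$.

Consider the two paths that start in $(0,0)$ and in $(q,0)$ and consist of one horizontal step followed by $b$ vertical steps. They have the same colors, and $g_{(0,0)}=g_{(q,0)}$. Since $J$ is injective, they carry the same letters in $T_0$. As $q$ is even, they also carry the same letters in $T$. Lemma~\ref{lem:extend} now shows that $T$ is invariant under $(q,0)$.
\end{proof}
\end{thm}

\section{A degenerate solution with exponential periods}\label{sec:3}

Let $Y$ and $Z$ be disjoint alphabets and let $\theta\colon Y\times Z\to Z\times Y$ be a bijection. On $X=Y\cup Z$ we define the gate $r_\theta$ to be $\theta$ on $Y\times Z$, to be $\theta^{-1}$ on $Z\times Y$, and to be the identity on $Y\times Y$ and on $Z\times Z$. This construction is not new. It is the rank two case of the connection between higher rank graphs and solutions studied by Yang \cite{Ya}. The case $\theta=\tau$ gives models of the XXC type discussed in \cite{GP}, and the case in which $\theta$ does not change the letter from $Y$ gives the bipartite solutions of Militaru \cite{Mi}. We include the short verification.

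\begin{lem}\label{lem:blocks}
The pair $(X,r_\theta)$ is an involutive solution. It is reflection symmetric if and only if the permutation $\tau\theta$ of $Y\times Z$ satisfies $(\tau\theta)^2=\id$.
\begin{proof}
Put $r=r_\theta$. Clearly $r^2=\id$, and $\tau r\tau=r$ means that $\tau\theta\tau=\theta^{-1}$. The involutions $r_1r_2r_1$ and $r_2r_1r_2$ are trivial on $Y^3$ and $Z^3$. Let $w\in Y\times Y\times Z$. Then $r_1$ fixes $w$ and $r_2$ fixes $r_1r_2(w)\in Z\times Y\times Y$. It follows that both involutions interchange $w$ and $r_1r_2(w)$, and that both fix $r_2(w)$. Every triple with exactly two letters from $Y$ is of one of these three forms. The triples with exactly two letters from $Z$ are handled by interchanging $Y$ and $Z$.
\end{proof}
\end{lem}

\begin{ex}\label{ex:linear}
Let $\mc{S}\subseteq\GL_k(\mb{F}_2)$ be a set of matrices $E$ with $E^2=I$. Put $Y=\mb{F}_2^k$, and let $Z$ be the disjoint union of $\mb{F}_2$ and $\mc{S}$. Define
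\[\theta((y_1,y_2,\dotsc,y_k),z)=(y_1,(z,y_2,\dotsc,y_k))\quad\text{for }z\in\mb{F}_2,\qquad
\theta(y,E)=(E,Ey)\quad\text{for }E\in\mc{S}.\]
Then $(\tau\theta)^2=\id$. So we obtain a reflection symmetric involutive solution with $2^k+2+|\mc{S}|$ elements. We denote it by $(X_{\mc{S}},r_{\mc{S}})$.
\end{ex}

With $k=2$, these solutions can run a linear feedback shift register of maximal period (see \cite{Go}), whose feedback polynomial is stored in the configuration.

\begin{thm}\label{thm:eight}
Assume that $\mc{S}=\{U,C\}\subseteq\GL_2(\mb{F}_2)$, where $U(s,t)=(s+t,t)$ and $C(s,t)=(t,s)$. Then $(X_{\mc{S}},r_{\mc{S}})$ is a reflection symmetric involutive solution with $8$ elements, and
\[\ell_{r_{\mc{S}}}(L)\ge 2^{L/2-1}-1\]
for every even $L\ge 6$.
\begin{proof}
Let $m\ge 3$ be the largest odd integer with $m\le L/2$. Choose a primitive polynomial
\[\pi=\xi^m+c_{m-1}\xi^{m-1}+\dotsb+c_1\xi+1\in\mb{F}_2[\xi],\]
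so that $\xi$ has order $2^m-1$ in the field $\mb{F}_2[\xi]/(\pi)$. We regard the $c_j$ as integers in $\{0,1\}$. Their sum is odd, because $\pi(1)=1$. Hence $m+\sum c_j$ is even and smaller than $2m$, and we can write $L=m+\sum c_j+2t$ with $t\ge 0$. To an element $u=\sum_{j=0}^{m-1}u_j\xi^j$ of the field we associate the word
\[x(u)=(u_0,u_{m-1})\;U^{c_1}\,u_1\;U^{c_2}\,u_2\dotsm U^{c_{m-2}}\,u_{m-2}\;U^{c_{m-1}+2t}\;C\]
of length $L$. Here $U^c$ stands for $c$ copies of the letter $U$. The first letter is the only one from $Y$, and we call it the carrier.

In each half-step the carrier passes its right neighbor, and all other pairs are unchanged. If the configuration is read cyclically from the carrier on, a half-step is therefore the map
\[(y,z_1,\dotsc,z_{L-1})\mapsto(y',z_2,\dotsc,z_{L-1},z_1'),\quad\text{where }\theta(y,z_1)=(z_1',y').\]
After $L-1$ half-steps the carrier has passed each letter once, and the word $x(u)$ has become $x(u')$, where
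\[u_0'=u_{m-1}\qquad\text{and}\qquad u_j'=u_{j-1}+c_ju_{m-1}\quad(1\le j\le m-1).\]
That is, $u'=\xi u$.

Let $n=\per(x(1))$. The letter $C$ occurs only once, so $2n=j(L-1)$ for some integer $j$, and then $\xi^j=1$. Thus $2^m-1$ divides $2n$, and hence it divides $n$. Since $m\ge L/2-1$, the result follows.
\end{proof}
\end{thm}

We do not know whether $8$ is the smallest cardinality of a reflection symmetric involutive solution with exponential periods.

\section{Periods of typical configurations}\label{sec:4}

We first describe the automaton of a solution $(X,r_\theta)$ on arbitrary configurations. Let $x\in X^L$ contain letters from both $Y$ and $Z$. Let $P_x$ be the staircase with $p_0=(0,0)$ whose $i$-th step is horizontal exactly when $x_i\in Y$, and let $T_x$ be the $\theta$-tiling in which $P_x$ has the word $x$. If $x_1,\dotsc,x_L$ include $a$ letters from $Y$ and $b$ letters from $Z$, then $T_x$ is invariant under $(a,b)$. Put
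\[d(x)=\sum_{1\le i\le L,\ x_i\in Y}(-1)^i.\]
Note that $d(x)\ne 0$ already implies that both kinds of letters occur.

\begin{prop}\label{prop:drift}
Assume that $r=r_\theta$ and that $x\in X^L$ satisfies $d=d(x)\ne 0$. Then $V_r^{L/2}(x)$ is the word of $P_x+(d,-d)$ in $T_x$. Consequently, $T_x$ is invariant under $(dL\per(x),0)$.
\begin{proof}
Applying $r_i$ to the word of a staircase in $T_x$ amounts to interchanging its steps $\epsilon_i$ and $\epsilon_{i+1}$, that is, to replacing $p_i$ by $p_i-\epsilon_i+\epsilon_{i+1}$. This holds for equal steps because $r$ is then the identity, and for different steps by the definition of a tiling. So $V_r$ moves the steps in odd positions two places to the right, and those in even positions two places to the left. After $L/2$ applications the sequence of steps is restored. In terms of the original steps, the $j$-th application moves $p_0$ by $\epsilon_{2j}-\epsilon_{1-2j}$. The total displacement is therefore $\sum_{i=1}^L(-1)^i\epsilon_i=(d,-d)$.

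Let $n=\per(x)$. By the first part and Lemma~\ref{lem:extend}, the tiling $T_x$ is invariant under $n(d,-d)$. Hence it is invariant under $bn(d,-d)+nd(a,b)=(ndL,0)$.
\end{proof}
\end{prop}

\begin{rem}
The proof also exhibits the conservation laws. The pattern formed by the letters from $Y$ and $Z$ moves rigidly on each of the two sublattices. So every function of this pattern on $m$ consecutive odd positions is a ballistically propagating conserved density in the sense of \cite{GP}, and these functions form a space of dimension $2^m$.
\end{rem}

For the rest of this section let
\[\mc{S}=\{I,E_{12},E_{23},E_{31}\}\subseteq\GL_3(\mb{F}_2),\]
where $E_{ij}(t)$ is the elementary matrix with entry $t$ in position $(i,j)$ and $E_{ij}=E_{ij}(1)$. Let $\mc{R}=\mb{F}_2[\xi,\xi^{-1}]$ and $D=\diag(\xi,1,1)\in\GL_3(\mc{R})$. To a letter $z\in Z=\mb{F}_2\cup\mc{S}$ we attach the matrix $M(z)=D$ if $z\in\mb{F}_2$, and $M(z)=z$ if $z\in\mc{S}$.

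We shall use the theorem of Ershov and Jaikin-Zapirain \cite[Theorem 1.1]{EJ}: if $n\ge 3$, then the group $\EL_n$ generated by the elementary $n\times n$ matrices over a finitely generated unital ring has property (T). This means that there are a finite subset of the group and a positive constant such that, in any unitary representation without non-zero invariant vectors, each unit vector is moved at least by this constant by some element of the subset. Using this property to sieve characteristic polynomials of random products of matrices is a standard method (see \cite{Ko}).

\begin{lem}\label{lem:sieve}
Assume that $z_1,\dotsc,z_b\in Z$ are independent and uniformly distributed. Let $M=M(z_b)\dotsm M(z_1)$ and $a\in\mb{Z}$. For an irreducible polynomial $\pi\ne\xi$ in $\mb{F}_2[\xi]$, let $\mc{E}_\pi$ be the event that $\xi^{-a}$ is an eigenvalue of $M$ over the field $\mc{R}/(\pi)$. Then there is an absolute constant $0<\gamma<1$ such that, for distinct $\pi$ and $\pi'$ of degrees $k$ and $k'$,
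\begin{align*}
\Pr(\mc{E}_\pi)&=2^{-k}+O(2^{-2k}+2^{9k/2}\gamma^b),\\
\Pr(\mc{E}_\pi\cap\mc{E}_{\pi'})&\le(2^k-1)^{-1}(2^{k'}-1)^{-1}+2^{9(k+k')/2}\gamma^b.
\end{align*}
The implied constant is absolute.
\begin{proof}
Let $\Gamma\le\GL_3(\mc{R})$ be generated by $\mc{S}\cup\{D\}$. Taking commutators, we see that $\Gamma$ contains all $E_{ij}$, and hence $\GL_3(\mb{F}_2)$. Moreover, $D^nE_{12}D^{-n}=E_{12}(\xi^n)$ for all $n\in\mb{Z}$. Therefore $\EL_3(\mc{R})$ is a subgroup of $\Gamma$, and it is normal because $D$ normalizes it. Write the elements of the finite set given by property (T) as words in $\mc{S}\cup\{D^{\pm 1}\}$. We obtain a constant $0<\epsilon_0<1$ such that, in a unitary representation of $\Gamma$ without non-zero $\EL_3(\mc{R})$-invariant vectors, each unit vector $v$ satisfies $\|sv-v\|\ge\epsilon_0$ for some $s\in\mc{S}\cup\{D\}$. As $I\in\mc{S}$, the averaging operator $\Phi=\frac16\sum_{z\in Z}M(z)$ of the representation then satisfies
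\[\|\Phi v\|\le\tfrac16\big(4+\|v+sv\|\big)\le\tfrac16\Big(4+\sqrt{4-\epsilon_0^2}\Big).\]
Let $\gamma<1$ be the number on the right.

Let $Q=\pi$ or $Q=\pi\pi'$, and let $G$ be the image of $\Gamma$ in $\GL_3(\mc{R}/(Q))$. The ring $\mc{R}/(Q)$ is a field or a product of two fields, so $\EL_3(\mc{R})$ maps onto $G_0=\SL_3(\mc{R}/(Q))$. In the regular representation $\ell^2(G)$, the law of $M$ modulo $Q$ is $\Phi^b\delta_I$. Its orthogonal projection to the $G_0$-invariant vectors is a probability measure that is uniform on each coset of $G_0$. The remaining component has $\ell^2$-norm at most $\gamma^b$, and hence $\ell^1$-norm at most $|G|^{1/2}\gamma^b\le 2^{9\deg Q/2}\gamma^b$.

It remains to estimate the probabilities on a single coset. Let $K$ be a field with $n$ elements, let $\zeta\in K\setminus\{0\}$, and let $g$ be uniformly distributed on a coset of $\SL_3(K)$ in $\GL_3(K)$. The group $\SL_3(K)$ is transitive on non-zero vectors and on ordered pairs of independent vectors. So $g$ acts as $\zeta$ on a given line with probability $(n^3-1)^{-1}$, and on two given distinct lines with probability $(n^3-1)^{-1}(n^3-n)^{-1}$. There are $(n^3-1)/(n-1)$ lines. By the Bonferroni inequalities,
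\[\frac1{n-1}-\frac1{2(n-1)^2}\le\Pr(\zeta\text{ is an eigenvalue of }g)\le\frac1{n-1}.\]
Finally, for $Q=\pi\pi'$ the reductions modulo $\pi$ and $\pi'$ of a uniform element of a coset of $G_0$ are independent, and each is uniform on a coset of the special linear group. Both estimates follow.
\end{proof}
\end{lem}

\begin{thm}\label{thm:typical}
Assume that $\mc{S}=\{I,E_{12},E_{23},E_{31}\}\subseteq\GL_3(\mb{F}_2)$. Then $(X_{\mc{S}},r_{\mc{S}})$ is a reflection symmetric involutive solution with $14$ elements. For every $\eta>0$ there exists $c>0$ such that, for all sufficiently large even $L$,
\[|\{x\in X_{\mc{S}}^L:\per(x)\ge 2^{cL}\}|\ge(1-\eta)\,14^L.\]
In particular, both the median and the mean of the period grow exponentially with $L$.
\begin{proof}
Choose $\delta>0$ with $2^{11\delta}\gamma^{1/3}<1$, and then $0<\varepsilon<\delta$ such that $\Lambda=\ln(\delta/\varepsilon)$ satisfies $1/\Lambda<\eta$. Let $x$ be a uniformly random configuration, with $a$ letters from $Y$ and $b$ letters from $Z$. The expected value of $b$ is $3L/7$, and $d(x)$ is the difference of two independent binomial variables with $L/2$ trials and success probability $4/7$. So, with probability $1-o(1)$, we have $b\ge L/3$ and $d(x)\ne 0$. We condition on a set of positions of the letters from $Y$ with these two properties. All estimates below are uniform in this set. The letters $z_1,\dotsc,z_b$ from $Z$, listed in the order in which they occur in $x$, are still independent and uniform.

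First we show that some event $\mc{E}_\pi$ is likely to occur with $\xi$ of large order modulo $\pi$. Let $\Pi$ be the set of irreducible polynomials $\pi$ of degree $k$, with $\varepsilon L\le k\le\delta L$, modulo which $\xi$ has order at least $2^{k/3}$. A field has at most $t^2$ non-zero elements of order less than $t$, and at most $2^{k/2+1}$ elements of $\mb{F}_{2^k}$ lie in a proper subfield. Hence $\Pi$ contains $(1+O(2^{-k/3}))2^k/k$ polynomials of each admissible degree $k$. Therefore
\[\sum_{\pi\in\Pi}2^{-\deg\pi}=\Lambda+o(1)\qquad\text{and}\qquad|\Pi|\le 2^{\delta L+1}.\]
Let $\nu$ be the number of $\pi\in\Pi$ for which $\mc{E}_\pi$ occurs. By the choice of $\delta$, we have $|\Pi|^22^{9\delta L}\gamma^b=o(1)$. So Lemma~\ref{lem:sieve} gives
\[\mb{E}(\nu)=\Lambda+o(1)\qquad\text{and}\qquad\mb{E}(\nu(\nu-1))\le\Lambda^2+o(1).\]
The variance of $\nu$ is thus at most $\Lambda+o(1)$, and Chebyshev's inequality yields $\Pr(\nu=0)\le 1/\Lambda+o(1)$.

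Next we condition also on the matrices $M_j=M(z_j)$, assuming that $\mc{E}_\pi$ occurs for some $\pi\in\Pi$. Fix such a $\pi$, put $K=\mc{R}/(\pi)$, and extend the sequence $(M_j)$ with period $b$. The $j$-th row consists of the vertical edges from $(i,j-1)$ to $(i,j)$, for $i\in\mb{Z}$. Let $W$ be the set of $\theta$-tilings that are invariant under $(a,b)$ and whose $j$-th row carries bits if $M_j=D$, and the letter $M_j$ otherwise. The conditions imposed by $\theta$ are linear in the vectors and the bits, so $W$ is an $\mb{F}_2$-vector space. By Lemma~\ref{lem:extend}, the vectors and bits on one period of $P_x$ form a system of coordinates on $W$. Hence $W$ is finite and $T_x$ is uniformly distributed on $W$. The shift $S$, given by $(ST)(e)=T(e+(1,0))$, is a linear automorphism of $W$.

We claim that $\xi$ is an eigenvalue of $S$ on $K\otimes W$. This space consists of the solutions over $K$ of the linear equations that define $W$. Choose $0\ne y_0\in K^3$ with $M_b\dotsm M_1y_0=\xi^{-a}y_0$, and define $y_j$ for all $j\in\mb{Z}$ by $y_j=M_jy_{j-1}$. Then $y_{j+b}=\xi^{-a}y_j$. Put $\xi^iy_j$ on the horizontal edge that starts in $(i,j)$. If $M_{j+1}=D$, put the first coordinate of $\xi^iy_j$ on the vertical edge that starts in $(i,j)$. By Example~\ref{ex:linear}, this assignment satisfies the equations of all squares. It is invariant under $(a,b)$, and $S$ multiplies it by $\xi$. This proves the claim.

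Thus $\pi$ divides the characteristic polynomial of $S$. Regard $W$ as an $\mc{R}$-module on which $\xi$ acts as $S$. Then there is a surjective module homomorphism $W\to K$, and we fix one. With probability $1-2^{-\deg\pi}=1-o(1)$, the image of $T_x$ is non-zero. In this case Proposition~\ref{prop:drift} gives $\xi^{d(x)L\per(x)}=1$ in $K$. Since $0<|d(x)|\le L$, we conclude that
\[\per(x)\ge L^{-2}\,2^{\varepsilon L/3}.\]
Altogether, this inequality holds with probability at least $1-1/\Lambda-o(1)$. So the result holds with $c=\varepsilon/4$.
\end{proof}
\end{thm}

\section{Arbitrary gates and the growth rate of $\ell_r(L)$}\label{sec:5}

We finish by showing that the Yang--Baxter equation imposes no restriction on the subsystems of the automaton, even in the presence of both symmetries. To obtain reflection symmetry we combine a gate with its inverse. A similar device embeds reversible cellular automata in time-symmetric ones (see \cite{GKM}).

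Let $h$ be a gate on a set $B$. Put $\hat B=\mb{Z}/3\mb{Z}\times B$, and call the first coordinate the mark. Define a gate $\hat h$ on $\hat B$ by $\hat h((i,u),(j,v))=((i,u'),(j,v'))$, where
\[(u',v')=\begin{cases}h(u,v)&\text{if }j=i+1,\\ \tau h^{-1}\tau(u,v)&\text{if }j=i-1,\\ (u,v)&\text{if }j=i.\end{cases}\]
Conjugation by $\tau$ interchanges the first two cases, and one obtains $\tau\hat h\tau=\hat h^{-1}$.

\begin{prop}\label{prop:embed}
Assume that $h$ is a gate on $B$. Then there is a reflection symmetric involutive solution $(X,r)$ with $|X|=6|B|$ such that, for every even $L$, the automaton $V_{\hat h}$ on $\hat B^L$ is the restriction of $V_r$ to an invariant subset of $X^L$. If $6$ divides $L$, then the same holds for $V_h$ on $B^L$.
\begin{proof}
Let $Y$ and $Z$ be disjoint copies of $\hat B$, and let $\theta$ be $\hat h$, regarded as a map $Y\times Z\to Z\times Y$. By Lemma~\ref{lem:blocks}, $r=r_\theta$ is a reflection symmetric involutive solution. Consider the configurations with letters from $Y$ in odd positions and letters from $Z$ in even positions. In both half-steps $r$ is applied only to pairs from $Y\times Z$. So these configurations form an invariant set, on which $V_r$ acts as $V_{\hat h}$. The marks do not move. If $6$ divides $L$, we may give the $i$-th cell the mark $i$ for all $i$, and then $V_{\hat h}$ acts as $V_h$.
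\end{proof}
\end{prop}

We apply this to a reversible counter. Since $\ell_r(L)\le|X|^L$ for every solution, the base of the exponential in the next result is optimal up to a constant factor.

\begin{thm}\label{thm:rate}
Assume that $N\ge 12$. Then there is a reflection symmetric involutive solution $(X,r)$ with $|X|=N$ such that
\[\ell_r(L)\ge\lfloor N/12\rfloor^{L-3}\]
for every even $L\ge 4$.
\begin{proof}
Let $q=\lfloor N/12\rfloor$ and $B=\mb{Z}/q\mb{Z}\times\{0,1\}$. We think of a cell as holding a digit and possibly a ball. The gate $h$ fixes every pair of cells with no ball or with two balls. Suppose that the pair holds one ball, and let $e$ be the digit of the right cell. If the ball is on the left, then $e$ is replaced by $e+1$, and the ball moves to the right exactly when $e+1=0$. If the ball is on the right, then the digits are unchanged, and the ball moves to the left exactly when $e=0$. The outcomes of the first case are a ball on the right with digit $0$, or a ball on the left with a non-zero digit. The second case gives precisely the other outcomes. So $h$ is bijective.

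Give the cells $1,\dotsc,L-2$ the marks $1,\dotsc,L-2$. Give cell $L-1$ the mark of cell $L-2$, and cell $L$ the mark of cell $1$. Put a single ball in cell $1$. Under $V_{\hat h}$ the ball never enters the cells $L-1$ and $L$, and these cells do not change. Read the digits in the cells $2,\dotsc,L-2$ as a number in base $q$, with the least significant digit first. The ball travels to the right as long as the digits overflow, and in half-step $j$ it is stopped in some cell $j\le L-2$. It then returns over the zero digits. It is back in cell $1$ after half-step $2j-1$, and it stays there in half-step $2j$. So $V_{\hat h}^j$ increases the number by $1$ modulo $q^{L-3}$ and changes nothing else. Hence the orbit has at least $q^{L-3}$ elements.

Proposition~\ref{prop:embed} now gives a solution $r_\theta$ with $12q$ elements and the required periods. Finally, adjoin $N-12q$ new letters $z$ to $Z$, and put $\theta(y,z)=(z,y)$ for them. This preserves the condition $(\tau\theta)^2=\id$ and the orbit constructed above.
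\end{proof}
\end{thm}

\begin{thebibliography}{99}

\bibitem{AT} A. Araoka and T. Tokihiro, \emph{Integrable cellular automata on finite fields of order $2^n$}, preprint (2026), arXiv:2602.17148.

\bibitem{CG} F. Chouraqui and E. Godelle, \emph{Finite quotients of groups of I-type}, Adv. Math. \textbf{258} (2014), 46--68.

\bibitem{Dr} V. G. Drinfeld, \emph{On some unsolved problems in quantum group theory}, Quantum Groups (Leningrad, 1990), Lecture Notes in Math., vol. 1510, Springer, Berlin, 1992, pp. 1--8.

\bibitem{EJ} M. Ershov and A. Jaikin-Zapirain, \emph{Property (T) for noncommutative universal lattices}, Invent. Math. \textbf{179} (2010), 303--347.

\bibitem{ESS} P. Etingof, T. Schedler, and A. Soloviev, \emph{Set-theoretical solutions to the quantum Yang--Baxter equation}, Duke Math. J. \textbf{100} (1999), 169--209.

\bibitem{GKM} A. Gajardo, J. Kari, and A. Moreira, \emph{On time-symmetry in cellular automata}, J. Comput. System Sci. \textbf{78} (2012), 1115--1126.

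\bibitem{GVdB} T. Gateva-Ivanova and M. Van den Bergh, \emph{Semigroups of I-type}, J. Algebra \textbf{206} (1998), 97--112.

\bibitem{Go} S. W. Golomb, \emph{Shift Register Sequences}, Holden-Day, San Francisco, 1967.

\bibitem{GP} T. Gombor and B. Pozsgay, \emph{Superintegrable cellular automata and dual unitary gates from Yang--Baxter maps}, SciPost Phys. \textbf{12} (2022), 102; arXiv:2112.01854.

\bibitem{JKV} E. Jespers, {\L}. Kubat, and A. Van Antwerpen, \emph{The structure monoid and algebra of a non-degenerate set-theoretic solution of the Yang--Baxter equation}, Trans. Amer. Math. Soc. \textbf{372} (2019), 7191--7223.

\bibitem{Ko} E. Kowalski, \emph{The Large Sieve and its Applications}, Cambridge Tracts in Mathematics, vol. 175, Cambridge University Press, Cambridge, 2008.

\bibitem{LV} V. Lebed and L. Vendramin, \emph{Homology of left non-degenerate set-theoretic solutions to the Yang--Baxter equation}, Adv. Math. \textbf{304} (2017), 1219--1261.

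\bibitem{LYZ} J.-H. Lu, M. Yan, and Y.-C. Zhu, \emph{On the set-theoretical Yang--Baxter equation}, Duke Math. J. \textbf{104} (2000), 1--18.

\bibitem{Mi} G. Militaru, \emph{Bipartite solutions of the set-theoretic Yang--Baxter equation}, preprint (2026), arXiv:2610.30845.

\bibitem{SKGP} R. Sharipov, M. Koterle, S. Grozdanov, and T. Prosen, \emph{Ergodic behaviors in reversible 3-state cellular automata}, preprint (2025), arXiv:2503.16593.

\bibitem{So} A. Soloviev, \emph{Non-unitary set-theoretical solutions to the quantum Yang--Baxter equation}, Math. Res. Lett. \textbf{7} (2000), 577--596.

\bibitem{Ve} A. P. Veselov, \emph{Yang--Baxter maps and integrable dynamics}, Phys. Lett. A \textbf{314} (2003), 214--221.

\bibitem{Ya} D. Yang, \emph{The interplay between $k$-graphs and the Yang--Baxter equation}, J. Algebra \textbf{451} (2016), 494--525.

\end{thebibliography}

\end{document}
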